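\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathbf M}
\newcommand{\LL}{\mathscr L}
\newcommand{\HH}{\mathscr H}
\newcommand{\T}{\mathcal T}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\nor}{nor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
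\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Piecewise linear approximation with optimal mass]{Gradient cycles and normal cycles: piecewise linear approximation with optimal mass in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Scott proved that a smooth function of two variables is a limit of piecewise linear (PL) functions whose gradient cycles have mass at most a universal multiple of the area of the graph of its gradient, and they left open the case of more variables. We prove this statement in every dimension $n$ and determine the least possible limit of the masses. For $f\in W^{2,n}$ it equals $\int\det(\Id+|\nabla^2f|)$, so that the optimal constant is $2^{n/2}$. A single sequence is optimal for the faces of all dimensions at once. It follows that every strongly approximable Monge--Amp\`ere function is PL strongly approximable. We also prove the corresponding sharp result for the normal cycles of polyhedra approximating a compact set of positive reach.
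\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Curvature is a second order quantity, and yet it makes sense for objects that are piecewise flat. The reason is that it can be read off a current which records, at each point, all the slopes or all the normals of the object. Two such currents are in common use:
\begin{itemize}
\item the \emph{gradient cycle} $\D(f)$ of a function $f$ on an open set $U\subseteq\R^n$, which stands for the graph of $\nabla f$ (\cite{Fu89,Jer10}); the functions that have one are called Monge--Amp\`ere functions;
\item the \emph{normal cycle} $N(X)$ of a compact set $X\subseteq\R^n$, which stands for the bundle of outer unit normals (\cite{Zah86,Fu94}).
\end{itemize}
Integrating suitable differential forms on these currents, one obtains the Hessian measures of $f$ and the curvature measures of $X$. The mass $\M$ plays the role of a total absolute curvature, and bounds on it are the usual way to pass to the limit along a sequence of functions or sets.

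When a smooth object is interpolated on uniformly non degenerate triangulations, the masses stay bounded and the curvature measures converge (\cite{CMS84,Fu93}). For a function $f$, however, the resulting bound is of order $(1+\sup\|\nabla^2f\|)^n$. This can be far larger than
\[
\M(\D(f))=\int_U\sqrt{\det\big(\Id+(\nabla^2f)^2\big)}\,dx,
\]
for instance if the Hessian has just one large eigenvalue, and on badly oriented grids a loss does occur. Fu and Scott \cite{FS13} showed that in the plane it can be avoided: for $f\in C^{1,1}(U)$ and $V\Subset U\subseteq\R^2$ they constructed piecewise linear (PL) functions $p_j\to f$ with
\begin{equation}\label{eq:FS}
\limsup_j\M(\D(p_j|_V))\le\int_V1+2\sqrt2\,\|\nabla^2f\|+|\det\nabla^2f|\,dx,
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. The right hand side is at most a universal multiple of $\M(\D(f|_V))$.

\smallskip
Their theorem leaves three questions, which we answer here.
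\begin{enumerate}[label=\roman*)]
\item \emph{Does it hold for $n\ge3$?} The problem is raised in \cite[Section 1.4]{FS13}, where the reliance on a planar meshing theorem of Chew is named as the main obstacle. To our knowledge it has remained open. In Section~\ref{sec:functions} we show that the answer is positive for all $n$. As a consequence, every limit of smooth functions whose gradient cycles have locally bounded mass is also such a limit of PL functions (Corollary~\ref{cor:strong}).
\item \emph{What is the least mass that can be achieved?} We prove that for $f\in W^{2,n}_\loc(U)$ it is exactly
\begin{equation}\label{eq:intro}
\int_V\prod_{i=1}^n(1+|\lambda_i|)\,dx,
\end{equation}
where the $\lambda_i$ are the eigenvalues of $\nabla^2f$ (Corollary~\ref{cor:relax}). Thus the optimal constant in the theorem of Fu and Scott is $2^{n/2}$. For $n=2$, the term $2\sqrt2\,\|\nabla^2f\|$ of \eqref{eq:FS} is replaced by $|\lambda_1|+|\lambda_2|$, which is at most half as large. We find the least mass for semiconvex functions as well.
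\item \emph{What happens for sets?} In Section~\ref{sec:sets} we determine the least limiting mass of normal cycles of polyhedra that converge to the normal cycle of a given compact set of positive reach. For a smooth domain with principal curvatures $\kappa_i$ it is $\int_{\partial X}\prod_i(1+|\kappa_i|)$.
\end{enumerate}

The term of \eqref{eq:intro} which is linear in the $|\lambda_i|$ has been studied before. It is the relaxation of the total jump of the gradient of PL functions, as proved by Ambrosio, Aziznejad, Brena and Unser \cite{AABU24} in the plane and by Ambrosio, Brena and Conti \cite{ABC23} in every dimension. For surfaces in $\R^3$, the link between sums of absolute dihedral angles and $\int|\kappa_1|+|\kappa_2|$ appears in \cite{PKD19}, and relaxed curvature energies of inscribed polyhedra are studied in \cite{MS20}. The terms of higher degree correspond to the faces of codimension at least two, whose contribution is not a convex function of $p_j$.

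We do not address the conjecture, also stated in \cite{FS13}, that \emph{every} Monge--Amp\`ere function is a limit of PL functions with locally bounded masses. The rest of this introduction outlines the proofs.

\subsection*{Density of PL functions} The main result is Theorem~\ref{thm:main}. Its proof has three parts.

\medskip\noindent\textbf{Part 1} (Section~\ref{sec:schatten}) identifies the limit. We split the tangent $n$-vector of a current in $\R^n\times\R^n$ according to the number $k$ of vertical factors. Each component is a matrix, which we measure by the sum of its singular values. The resulting energies are lower semicontinuous. On the gradient cycle of a PL function the matrices have rank at most one and the energies add up to the mass, while for a smooth function they add up to \eqref{eq:intro}. This gives the lower bound.

\medskip\noindent\textbf{Part 2} (Section~\ref{sec:PL}) describes the gradient cycle of a PL function by an inclusion--exclusion formula. From it we deduce that the mass lying over a simplex depends continuously on the values at the neighbouring vertices.

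\medskip\noindent\textbf{Part 3} (Sections~\ref{sec:interp} and~\ref{sec:proofmain}) is the construction. We follow the plan of \cite{FS13}: $f$ is interpolated on patches of cubic lattices aligned with the eigenvectors of $\nabla^2f$, joined by thin layers. In place of Chew's theorem we use the triangulations of \cite{ABC23}. We have no control on how they cut each cube into simplices, but Part 2 reduces every case to a sum of functions of one variable, whose gradient cycle is a product of staircases.

\subsection*{Density of polyhedra} The main result is Theorem~\ref{thm:sets}. Its proof does not triangulate the set.

\medskip\noindent\textbf{Step 1} (Section~\ref{sec:sublevel}) compares the normal cycles of the sublevel sets of a PL function with its gradient cycle. The relation between the two goes back to Fu \cite{Fu94}, and it is used for mass bounds in \cite{CSC26}. We need it with a constant that tends to $1$ when the gradient has length close to $1$.

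\medskip\noindent\textbf{Step 2} (Section~\ref{sec:proofsets}) applies the result for functions to the distance from the set, and selects a good sublevel set by averaging.

\section{Preliminaries}

Throughout, $n\ge2$ and $U\subseteq\R^n$ is open. Points of $\R^n\times\R^n$ are written $(x,\xi)$, and
\[
\pi(x,\xi):=x,\qquad\Psi_t(x,\xi):=(x+t\xi,\xi).
\]
For currents we follow \cite{Fed69}. Weak convergence of measures on $U$ is in duality with $C_c(U)$. If $A$ is a symmetric matrix with eigenvalues $\lambda_i$, we set $|A|:=\sqrt{A^2}$ and
\[
S_k(A):=\sum_{\#I=k}\ \prod_{i\in I}|\lambda_i|,\qquad\text{so that}\qquad\sum_kS_k(A)=\det(\Id+|A|).
\]

\subsection{Schatten masses}\label{sec:schatten}
Let $1\le m\le n$. We write $\zeta=\sum_k\zeta^{(k)}$ for the decomposition of an $m$-vector according to
\[
\Lambda_m(\R^n\times\R^n)=\bigoplus_{k=0}^m\Lambda_{m-k}\R^n\otimes\Lambda_k\R^n.
\]
In orthonormal bases of the two factors $\zeta^{(k)}$ is a matrix. Its Schatten $1$-norm, that is, the sum of its singular values, is denoted by $|\zeta^{(k)}|_1$.

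Suppose that $\zeta=\bigwedge_{i=1}^m(c_ia_i,s_ib_i)$, where $(a_i)$ and $(b_i)$ are orthonormal systems in $\R^n$ and $c_i,s_i\in\R$. Expanding the product, we write $\zeta^{(k)}$ as a combination of the tensors $\bigwedge_{i\notin I}a_i\otimes\bigwedge_{i\in I}b_i$ with $\#I=k$. Up to signs this is a singular value decomposition, and so
\begin{equation}\label{eq:svd}
|\zeta^{(k)}|_1=\sum_{\#I=k}\ \prod_{i\in I}|s_i|\prod_{i\notin I}|c_i|.
\end{equation}

\begin{definition}
An $m$-dimensional integer rectifiable current $T=\vec T\,\|T\|$ in $U\times\R^n$ is \emph{admissible} if $\|T\|(K\times\R^n)<\infty$ for all compact $K\subseteq U$. In this case we define Radon measures on $U$ by
\[
\mu(T)(B):=\|T\|(B\times\R^n),\qquad\mu_k(T)(B):=\int_{B\times\R^n}|\vec T^{(k)}|_1\,d\|T\|\quad(0\le k\le m).
\]
\end{definition}

\begin{proposition}\label{prop:schatten}
Let $T$ be admissible and $m$-dimensional.
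\begin{enumerate}[label=\rm\roman*)]
\item\label{it:comp} $\mu(T)\le\sum_k\mu_k(T)\le2^{m/2}\mu(T)$.
\item\label{it:split} Assume that $\|T\|$-almost every tangent plane is a product $E\times F$. Then $\mu_k(T)$ is the projection of the part of $\|T\|$ where $\dim F=k$, and $\mu(T)=\sum_k\mu_k(T)$.
\item\label{it:lsc} If admissible currents $T_j$ converge weakly to $T$, then $\mu_k(T)(A)\le\liminf_j\mu_k(T_j)(A)$ for all $k$ and all open $A\subseteq U$.
\item\label{it:shear} If $U=\R^n$ and $\xi$ is bounded on the support of $T$, then $t\mapsto\mu_k(\Psi_{t\#}T)$ is weakly continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
Given an $m$-plane, choose an orthonormal basis of it that diagonalizes the quadratic form $|\xi|^2$. The second components of the basis vectors are pairwise orthogonal, and hence so are the first ones. Thus \eqref{eq:svd} applies with $c_i^2+s_i^2=1$, and $\sum_k|\zeta^{(k)}|_1=\prod_i(|c_i|+|s_i|)$ lies in $[1,2^{m/2}]$. This gives \ref{it:comp}. For a product plane, $\dim F$ of the $|s_i|$ equal $1$ and the others vanish, which gives \ref{it:split}.

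The dual of $|\cdot|_1$ is the operator norm. Hence $\mu_k(T)(A)$ is the supremum of $T(\omega)$ over the smooth forms $\omega$ of bidegree $(m-k,k)$ with compact support in $A\times\R^n$ and pointwise operator norm at most $1$. This implies \ref{it:lsc}. Finally, for $\varphi\in C_c(\R^n)$,
\[
\int\varphi\,d\mu_k(\Psi_{t\#}T)=\int\varphi(x+t\xi)\,\big|\big((\Lambda_m\Psi_t)\vec T\big)^{(k)}\big|_1\,d\|T\|(x,\xi),
\]
and \ref{it:shear} follows by dominated convergence.
\end{proof}

\subsection{Gradient cycles}
The theory rests on the following uniqueness theorem of Fu \cite{Fu89} and Jerrard \cite{Jer10}, see also \cite[Theorem 1.1]{FS13}.

\begin{theorem}\label{thm:unique}
Let $f\in W^{1,1}_\loc(U)$. There is at most one admissible $n$-dimensional current $T$ in $U\times\R^n$ which has no boundary, is Lagrangian (that is, $T\mres\sum_idx_i\wedge d\xi_i=0$), and satisfies
\begin{equation}\label{eq:top}
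T(\phi\,dx_1\wedge\dots\wedge dx_n)=\int_U\phi(x,\nabla f(x))\,dx\qquad\text{for all }\phi\in C_c(U\times\R^n).
\end{equation}
\end{theorem}

If this current exists, it is the gradient cycle $\D(f)$, and $f$ is a Monge--Amp\`ere function. We then write $\mu(f)$ and $\mu_k(f)$ for $\mu(\D(f))$ and $\mu_k(\D(f))$. By uniqueness, these objects are local: over an open set they depend only on the restriction of $f$ to it. The next closure property is well known, cf.\ \cite[Section 1.3]{FS13}.

\begin{lemma}\label{lem:closure}
Let $f_j$ be Monge--Amp\`ere functions with $f_j\to f$ in $L^1_\loc(U)$ and $\sup_j\mu(f_j)(K)<\infty$ for all compact $K\subseteq U$. Then $f$ is Monge--Amp\`ere and $\D(f_j)\wto\D(f)$.
\end{lemma}

\begin{proof}
Test $\partial\D(f_j)=0$ with the forms $\varphi(x)\psi(\xi/R)\,\xi_a\bigwedge_{i\ne b}dx_i$, where $\psi$ is a cut-off function, and let $R\to\infty$. This shows that the distributional Hessian of $f_j$ is a measure bounded by $C\mu(f_j)$. Hence $\nabla f_j$ is bounded in $BV_\loc$ and converges to $\nabla f$ in $L^1_\loc$. By the Federer--Fleming compactness theorem, any subsequence of $\D(f_j)$ has a further subsequence converging to an admissible current. The limit has the properties listed in Theorem~\ref{thm:unique}.
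\end{proof}

If $f\in C^2(U)$, then $\D(f)$ is integration over the graph of $\nabla f$. Thus $\D(f)(\omega)=\int_U\langle\omega(x,\nabla f),\bigwedge_i(a_i,\lambda_ia_i)\rangle\,dx$, where $(a_i)$ is a positive orthonormal basis of eigenvectors of $\nabla^2f(x)$. By mollification and Lemma~\ref{lem:closure}, the same holds for $f\in W^{2,n}_\loc(U)$, since all minors of the Hessians converge in $L^1_\loc$. In view of \eqref{eq:svd},
\begin{equation}\label{eq:smooth}
\mu_k(f)=S_k(\nabla^2f)\LL^n,\qquad\mu(f)=\sqrt{\det\big(\Id+(\nabla^2f)^2\big)}\,\LL^n\qquad\text{for }f\in W^{2,n}_\loc(U).
\end{equation}

\subsection{Gradient cycles of PL functions}\label{sec:PL}
A \emph{triangulation} $\T$ is a locally finite simplicial complex whose union is $\R^n$. Simplices are closed, and the letter $e$ is reserved for those of dimension $n$. We let $\PL(\R^n)$ be the set of functions that are affine on each simplex of some triangulation, and $\PL_\loc(U)$ the set of functions that agree with an element of $\PL(\R^n)$ near each point of $U$.

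Let $p$ be affine on the simplices of $\T$ and let $\sigma\in\T$ have codimension $k$. We write $p_\xi(x):=p(x)-\xi\cdot x$ and set
\[
A_\sigma:=\{\xi:p_\xi\text{ is constant on }\sigma\},\qquad C_\sigma:=\conv\{\nabla p|_e:e\supseteq\sigma\}\subseteq A_\sigma.
\]
The set $A_\sigma$ is a translate of the $k$-dimensional space $\sigma^\perp$ of vectors orthogonal to $\sigma$. For $\tau\supseteq\sigma$, let $A_{\sigma,\tau}$ consist of those $\xi\in A_\sigma$ for which the minimum of $p_\xi$ over $\tau$ is attained on $\sigma$. Equivalently,
\begin{equation}\label{eq:cone}
A_{\sigma,\tau}=g+\Nor(\tau,x)\qquad\text{for any $g\in A_\tau$ and any $x$ in the relative interior of $\sigma$,}
\end{equation}
where $\Nor(\tau,x)$ is the outer normal cone. We define
\[
m_\sigma:=\sum_{\tau\supseteq\sigma}(-1)^{\codim\tau}\mathbf 1_{A_{\sigma,\tau}},\qquad w_\sigma(p):=\int_{A_\sigma}|m_\sigma|\,d\HH^k.
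\]
Up to sign, $m_\sigma$ is Banchoff's index \cite{Ban67}. That PL functions are Monge--Amp\`ere is known (\cite{Jer08,FS13}). We give a proof because we need the multiplicities in all dimensions.

\begin{proposition}\label{prop:PL}
The function $m_\sigma$ vanishes $\HH^k$-a.e.\ outside $C_\sigma$. Moreover, $p$ is Monge--Amp\`ere and
\begin{equation}\label{eq:PL}
\mu_k(p)=\sum_{\codim\sigma=k}w_\sigma(p)\,\HH^{n-k}\mres\sigma,\qquad\mu(p)=\sum_{k=0}^n\mu_k(p).
\end{equation}
\end{proposition}

\begin{proof}
For the first claim we may assume $k\ge1$. Let $L$ be the link of $\sigma$ and let $x_0$ be in the relative interior of $\sigma$. Take $\xi\in A_\sigma\setminus C_\sigma$ such that $h:=p_\xi-p_\xi(x_0)$ vanishes at no vertex of $L$; this excludes finitely many hyperplanes of $A_\sigma$. Let $L_+$ be the subcomplex of $L$ spanned by the vertices at which $h>0$. The simplices $\tau$ with $\xi\in A_{\sigma,\tau}$ are $\sigma$ and its joins with the simplices of $L_+$. Therefore
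\begin{equation}\label{eq:index}
m_\sigma(\xi)=(-1)^k\big(1-\chi(L_+)\big).
\end{equation}
By shrinking the barycentric coordinates of the other vertices, one sees that $L_+$ is a deformation retract of $L\cap\{h>0\}$. Let $h_0$ be the positively $1$-homogeneous function with $h_0(y)=h(x_0+y)$ for small $y$. Since $h$ vanishes on $\sigma$, the set $\{h_0>0\}$ is homeomorphic to $\R^{n-k}\times(0,\infty)\times(L\cap\{h>0\})$. As $\xi\notin C_\sigma$, there is $u$ with $(\nabla p|_e-\xi)\cdot u\ge1$ for all $e\supseteq\sigma$. So $h_0$ increases with slope at least $1$ along $u$, and $\{h_0>0\}$ is the region above a continuous graph over $u^\perp$. It follows that $L_+$ is contractible, and $m_\sigma(\xi)=0$.

For $\tau\in\T$ consider $\Gamma_\tau:=\bigcup_{\sigma\subseteq\tau}\sigma\times A_{\sigma,\tau}$. By \eqref{eq:cone}, the map $(x,\xi)\mapsto x+\xi$ is a bi-Lipschitz homeomorphism of $\Gamma_\tau$ onto $\R^n$. Indeed, $x$ is recovered as the point of $\tau$ nearest to $x+\xi-g$ (this is Minty's parametrization). Transporting the orientation of $\R^n$, we obtain a current $\cur{\Gamma_\tau}$ without boundary. The orientation it induces on the plane containing $\sigma\times A_\sigma$ does not depend on $\tau$. Hence
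\[
T:=\sum_{\tau\in\T}(-1)^{\codim\tau}\cur{\Gamma_\tau}
\]
is a cycle, given by integration over the sets $\sigma\times A_\sigma$ with multiplicity $m_\sigma(\xi)$. It is Lagrangian because $A_\sigma$ is orthogonal to $\sigma$, and it is admissible by the first claim. Only the pieces $e\times\{\nabla p|_e\}$, which have multiplicity $1$, contribute to the left hand side of \eqref{eq:top}. Thus $T=\D(p)$, and \eqref{eq:PL} follows from item~\ref{it:split} of Proposition~\ref{prop:schatten}.
\end{proof}

By locality, the functions in $\PL_\loc(U)$ are Monge--Amp\`ere too, and $\mu=\sum_k\mu_k$ for them.

\begin{lemma}\label{lem:weights}
Let $\sigma\in\T$ have codimension $k$ and be contained in exactly $\ell$ simplices.
\begin{enumerate}[label=\rm\roman*)]
\item\label{it:hom} $w_\sigma(tp+a)=t^kw_\sigma(p)$ for $t>0$ and $a$ affine.
\item\label{it:crude} $w_\sigma(p)\le2^k\ell\,(\diam C_\sigma)^k$.
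\item\label{it:cont} $w_\sigma(p)$ is a continuous function of the values of $p$ at the vertices of the simplices containing $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k=0$ then $w_\sigma=1$, so let $k\ge1$. Item~\ref{it:hom} is clear from the definition. Item~\ref{it:crude} holds because $|m_\sigma|\le\ell\,\mathbf 1_{C_\sigma}$ almost everywhere. For \ref{it:cont}, we subtract an affine function that depends linearly on the vertex values, so that $p=0$ on $\sigma$. Then $A_\sigma=\sigma^\perp$ and, for $x_0\in\sigma$,
\[
A_{\sigma,\tau}=\{\xi\in\sigma^\perp:\xi\cdot(v-x_0)\le p(v)\text{ for all vertices $v$ of $\tau$ outside }\sigma\}.
\]
None of the linear forms $\xi\mapsto\xi\cdot(v-x_0)$ vanishes on $\sigma^\perp$. So, if the vertex values converge, the functions $m_\sigma$ converge $\HH^k$-a.e. They are bounded by $\ell$ and vanish a.e.\ outside a fixed ball, and dominated convergence applies.
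\end{proof}

Only one gradient cycle has to be computed explicitly.

\begin{lemma}\label{lem:separable}
Let $g:\R\to\R$ be the piecewise affine interpolant of $t^2/2$ at the integers. For $\lambda\in\R^n$ let $p^\lambda(x):=\sum_i\lambda_ig(x_i)$. Then
\[
\mu_k(p^\lambda)([0,1)^n)=\sum_{\#I=k}\ \prod_{i\in I}|\lambda_i|.
\]
\end{lemma}

\begin{proof}
The function $\lambda_ig'$ is piecewise constant and jumps by $\lambda_i$ at each integer. Filling the jumps of its graph with vertical segments gives an oriented curve without boundary in the $(x_i,\xi_i)$-plane. The product of these $n$ curves has all the properties in Theorem~\ref{thm:unique}, so it is $\D(p^\lambda)$. It consists of products of horizontal and vertical segments. Those that are vertical exactly for $i\in I$ contribute $\prod_{i\in I}|\lambda_i|\,\HH^{n-k}\mres\{x:x_i\in\Z\text{ for }i\in I\}$ to $\mu_k(p^\lambda)$, where $k=\#I$.
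\end{proof}

\subsection{Normal cycles}\label{sec:normal}
The facts in this subsection are classical, see \cite{Fed59,Zah86,RZ19}. Let $X\subseteq\R^n$ be nonempty and compact, with reach $r_X>0$ and unit normal bundle $\nor X$. Put $d:=\dist(\cdot,X)$ and $X_t:=\{d\le t\}$. The map $(x,v,s)\mapsto x+sv$ is a homeomorphism of $\nor X\times(0,r_X)$ onto $\{0<d<r_X\}$. On this set $d$ is locally $C^{1,1}$, with $d(x+sv)=s$ and $\nabla d(x+sv)=v$. The normal cycle $N(X)$ is the $(n-1)$-dimensional cycle of integration over $\nor X$, oriented so that
\begin{equation}\label{eq:parallel}
\Psi_{t\#}N(X)=N(X_t)=(\mathrm{id},\nabla d)_\#\partial\cur{X_t}\qquad\text{for }0<t<r_X.
\end{equation}
If $X$ is a domain with $C^{1,1}$ boundary and second fundamental form $\mathrm{II}$, then \eqref{eq:svd} gives
\begin{equation}\label{eq:domain}
\mu_k(N(X))=S_k(\mathrm{II})\,\HH^{n-1}\mres\partial X.
\end{equation}

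A \emph{polyhedron} is a finite union $P$ of convex polytopes. Its normal cycle is defined by additivity: if $\mathbf 1_P=\sum_i\alpha_i\mathbf 1_{K_i}$ with integers $\alpha_i$ and convex polytopes $K_i$, then $N(P)=\sum_i\alpha_iN(K_i)$, independently of the representation. One has $\pi_\#N(P)=\partial\cur P$.

By \eqref{eq:parallel} with $t=1$, the orientation of $N(K_i)$ at $(x,v)$ depends only on $v$ and on the tangent plane. Hence the multiplicity of $N(P)$ is, almost everywhere,
\begin{equation}\label{eq:mult}
\sum_i\alpha_i\mathbf 1_{\nor K_i}(x,v).
\end{equation}
The tangent planes are products, so $\mu(N(P))=\sum_k\mu_k(N(P))$. Here $\mu_k(N(P))$ is the absolute curvature measure of $P$ carried by its faces of dimension $n-1-k$.

\section{Density of PL functions}\label{sec:functions}

The following theorem says that PL functions are dense in all the energies $\mu_k$ simultaneously, and that none of the energies can drop along an approximating sequence.

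\begin{theorem}\label{thm:main}
Let $f:U\to\R$ be in $W^{2,n}_\loc(U)$, or locally semiconvex, or locally semiconcave. Then there are $p_j\in\PL(\R^n)$ converging to $f$ locally uniformly in $U$ such that
\begin{equation}\label{eq:main}
\mu_k(p_j)\wto\mu_k(f)\quad\text{on $U$}\qquad\text{for }k=0,\dots,n.
\end{equation}
Conversely, let $f$ be any Monge--Amp\`ere function, and let $p_j\in\PL_\loc(U)$ converge to $f$ in $L^1_\loc(U)$ with $\mu(p_j)$ locally uniformly bounded. Then
\begin{equation}\label{eq:lower}
\liminf_j\mu_k(p_j)(A)\ge\mu_k(f)(A)\qquad\text{for all $k$ and all open }A\subseteq U.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proofmain}. We first derive the answers to the first two questions of the Introduction.

\begin{corollary}\label{cor:relax}
Let $f\in W^{2,n}_\loc(U)$ and let $V\Subset U$ be open. Then
\[
\min\Big\{\liminf_j\M(\D(p_j)):p_j\in\PL_\loc(V),\ p_j\to f\text{ in }L^1_\loc(V)\Big\}=\int_V\det(\Id+|\nabla^2f|)\,dx.
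\]
The minimum is attained by restrictions of functions in $\PL(\R^n)$ that converge uniformly on $V$. It is at most $2^{n/2}\M(\D(f|_V))$, with equality for $f(x)=|x|^2/2$.
\end{corollary}

\begin{proof}
Let $\nu:=\det(\Id+|\nabla^2f|)\LL^n=\sum_k\mu_k(f)$. If the lower limit is finite for some sequence, we pass to a subsequence that realizes it and sum \eqref{eq:lower} over $k$, with $U=A=V$. This proves the inequality $\ge$.

Now take $p_j$ as in \eqref{eq:main}, so that $\mu(p_j)\wto\nu$. Since $\nu$ might charge $\partial V$, we translate. For small $r$, the function $\psi_r(x):=\LL^n(V\cap B_r(x))/\LL^n(B_r)$ is in $C_c(U)$. The average of $\mu(p_j(\cdot+a))(V)$ over $a\in B_r(0)$ equals $\int\psi_r\,d\mu(p_j)$. This tends to $\int\psi_r\,d\nu$ as $j\to\infty$, which in turn tends to $\nu(V)$ as $r\to0$, because $\nu\ll\LL^n$. A diagonal sequence of translates therefore attains the value $\nu(V)$. The last sentence follows from item~\ref{it:comp} of Proposition~\ref{prop:schatten} and \eqref{eq:smooth}.
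\end{proof}

As in \cite{FS13}, we call $f$ \emph{strongly approximable} if it is the limit in $L^1_\loc(U)$ of functions $f_j\in C^2(U)$ with $\mu(f_j)$ locally uniformly bounded. We call it \emph{PL strongly approximable} if the same holds with PL functions.

\begin{corollary}\label{cor:strong}
Every strongly approximable function is PL strongly approximable. More precisely, given $f_j$ as above, there are $p_j\in\PL(\R^n)$ with $p_j\to f$ in $L^1_\loc(U)$ and
\[
\limsup_j\mu(p_j)(K)\le2^{n/2}\limsup_j\mu(f_j)(A)
\]
whenever $K$ is compact, $A$ is open and $K\subseteq A\subseteq U$.
\end{corollary}

\begin{proof}
Choose nonnegative functions $\varphi_1,\varphi_2,\ldots\in C_c(U)$ such that each pair $K\subseteq A$ satisfies $\mathbf 1_K\le\varphi_i\le\mathbf 1_A$ for some $i$. We apply Theorem~\ref{thm:main} to $f_j$ and use item~\ref{it:comp} of Proposition~\ref{prop:schatten}. This gives $p_j$ such that, for all $i\le j$, we have $|p_j-f_j|\le1/j$ on the support of $\varphi_i$ and $\int\varphi_i\,d\mu(p_j)\le2^{n/2}\int\varphi_i\,d\mu(f_j)+1/j$.
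\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains more than a bound on the total mass. If $f\in W^{2,n}_\loc(U)$ and $\nabla^2f$ has rank less than $k$ almost everywhere, then the mass over the faces of codimension at least $k$ tends to zero locally. For $k=n$, the masses over the vertices converge to $|\det\nabla^2f|\LL^n$. For $k=1$ and $f\in C^2$, the convergence \eqref{eq:main} is \cite[Theorem 2.2]{ABC23}.
\end{remark}

\subsection{Interpolation on adapted triangulations}\label{sec:interp}
Let $Q_\ell(z)$ be the open cube with centre $z$ and sides of length $\ell$ parallel to the axes. We use the following result of Ambrosio, Brena and Conti.

\begin{theorem}[\cite{ABC23}]\label{thm:mesh}
There is $C_0=C_0(n)$ such that, for all $\varepsilon>0$ and $\delta>C_0\varepsilon$ and every map $R:\delta\Z^n\to SO(n)$, some triangulation of $\R^n$ has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
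\item\label{it:fat} Each $n$-simplex has diameter at most $C_0\varepsilon$ and volume at least $\varepsilon^n/C_0$.
\item\label{it:cube} If $z\in\delta\Z^n$ and an $n$-simplex meets $Q_{\delta-C_0\varepsilon}(z)$, then its vertices are among those of a single cube $y+\varepsilon R(z)[0,1]^n$ with $y\in\varepsilon R(z)\Z^n$.
\end{enumerate}
\end{theorem}

Indeed, \cite[Theorem 2.14]{ABC23} provides a uniformly non degenerate Delaunay triangulation whose vertex set is $\varepsilon/C$-separated, $C\varepsilon$-dense, and equal to $\varepsilon R(z)\Z^n$ in $Q_{\delta-C\varepsilon}(z)$. After enlarging the constant, \ref{it:fat} and \ref{it:cube} follow from Remark 2.8 and Lemma 2.13 there.

By \ref{it:cube}, most simplices come from cutting up the cubes of a lattice, but the cuts may differ from cube to cube. The next lemma shows that they do not matter. The \emph{interpolant} of a function on $\T$ is the function that agrees with it at the vertices and is affine on each simplex.

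\begin{lemma}\label{lem:cell}
For all $H,\eta>0$ there is $\theta=\theta(n,H,\eta)>0$ with the following property. Let $\T$ be a triangulation in which every $n$-simplex meeting $[0,1]^n$ has its vertices among those of a unit cube of $\Z^n$. Let $A$ be a diagonal matrix with $\|A\|\le H$, and let $u:\R^n\to\R$ satisfy $|u(x)-\frac12Ax\cdot x|\le\theta$ on $G:=\{-1,0,1,2\}^n$. Then the interpolant $p$ of $u$ satisfies
\[
\big|\mu_k(p)([0,1)^n)-S_k(A)\big|\le\eta\qquad\text{for }k=0,\dots,n.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the family of $n$-simplices that meet $[0,1]^n$. Their vertices lie in $G$, so there are only finitely many possible families. If $\sigma$ meets $[0,1)^n$, then every $e\supseteq\sigma$ belongs to $\mathcal E$. By \eqref{eq:PL} and item~\ref{it:cont} of Lemma~\ref{lem:weights},
\[
\mu_k(p)([0,1)^n)=F_{\mathcal E,k}(u|_G)
\]
for a continuous function $F_{\mathcal E,k}:\R^G\to\R$ that depends only on $\mathcal E$ and $k$.

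Let $q(x):=\frac12Ax\cdot x$ and let $\lambda$ be the diagonal of $A$. The function $p^\lambda$ of Lemma~\ref{lem:separable} equals $q$ on $\Z^n$ and is affine on each unit cube of $\Z^n$. So it coincides with the interpolant of $q$ on the union of $\mathcal E$, which is a neighbourhood of $[0,1]^n$. By locality and Lemma~\ref{lem:separable}, $F_{\mathcal E,k}(q|_G)=S_k(A)$. The conclusion follows because the finitely many functions $F_{\mathcal E,k}$ are uniformly continuous on bounded sets.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $f\in C^2_c(\R^n)$. There are triangulations on which the interpolants $p_j$ of $f$ satisfy $p_j\to f$ in $W^{1,\infty}(\R^n)$ and $\mu_k(p_j)\wto S_k(\nabla^2f)\LL^n$ for all $k$.
\end{proposition}

\begin{proof}
Fix $H\ge1$ with $\|\nabla^2f\|\le H$. For small $\delta>0$ put $\varepsilon:=\delta^2$. For $z\in\delta\Z^n$ choose $R(z)\in SO(n)$ such that $A_z:=R(z)^t\nabla^2f(z)R(z)$ is diagonal. Let $p$ be the interpolant of $f$ on the triangulation given by Theorem~\ref{thm:mesh}. We prove the convergence as $\delta\to0$. Below, $C$ depends only on $n$.

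\medskip\noindent\textbf{Step 1}: a bound valid everywhere. Let $x\in e$. The first order Taylor polynomial of $f$ at $x$ differs from $p$ by at most $CH\varepsilon^2$ at the vertices of $e$. By \ref{it:fat}, the heights of $e$ are at least $\varepsilon/C$. Hence
\[
|p(x)-f(x)|\le CH\varepsilon^2,\qquad\big|\nabla p|_e-\nabla f(x)\big|\le CH\varepsilon.
\]
This proves the convergence in $W^{1,\infty}$, and it shows that $\diam C_\sigma\le CH\varepsilon$ for every $\sigma$. By \ref{it:fat} and a comparison of volumes, $\sigma$ lies in at most $C$ simplices. If $\sigma$ has codimension $k$, item~\ref{it:crude} of Lemma~\ref{lem:weights} then gives
\[
w_\sigma(p)\HH^{n-k}(\sigma)\le CH^k\varepsilon^n\le CH^k\LL^n(e)\qquad\text{for any }e\supseteq\sigma.
\]
Summing over the simplices that meet a Borel set $B$, we obtain
\begin{equation}\label{eq:layer}
\mu_k(p)(B)\le CH^k\LL^n\big(\{\dist(\cdot,B)\le C_0\varepsilon\}\big).
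\end{equation}

\medskip\noindent\textbf{Step 2}: good cubes. For $z\in\delta\Z^n$ and $y\in\varepsilon R(z)\Z^n$, call the cube $Q=y+\varepsilon R(z)[0,1)^n$ \emph{good} if its closure lies in $Q_{\delta-C_0\varepsilon}(z)$. Good cubes are pairwise disjoint. Given one, we change variables by $x=y+\varepsilon R(z)x'$ and put
\[
u(x'):=\varepsilon^{-2}\big(f(x)-f(y)-\nabla f(y)\cdot(x-y)\big).
\]
Let $p'$ be the interpolant of $u$ on the rescaled triangulation. Up to rotations and translations, passing from $p'$ to $p$ multiplies both lengths and gradients by $\varepsilon$. So \eqref{eq:PL} gives $\mu_k(p)(Q)=\varepsilon^n\mu_k(p')([0,1)^n)$. By Taylor's formula,
\[
\big|u(x')-\tfrac12A_zx'\cdot x'\big|\le C\sup_{|x-z|\le C\delta}\|\nabla^2f(x)-\nabla^2f(z)\|\qquad\text{for }x'\in\{-1,0,1,2\}^n,
\]
and the right hand side tends to $0$ uniformly in $z$. Thanks to \ref{it:cube}, Lemma~\ref{lem:cell} applies. Since $S_k(\nabla^2f)$ is uniformly continuous, we conclude that
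\begin{equation}\label{eq:good}
\Big|\mu_k(p)(Q)-\int_QS_k(\nabla^2f)\,dx\Big|\le\eta_\delta\,\LL^n(Q)\qquad\text{for every good cube $Q$,}
\end{equation}
where $\eta_\delta\to0$ does not depend on $Q$.

\medskip\noindent\textbf{Step 3}: conclusion. Let $\varphi\in C_c(\R^n)$, and let $B$ be the part of its support not covered by good cubes. The set $B$ lies within distance $C\varepsilon$ of the boundaries of the cubes $Q_\delta(z)$. By \eqref{eq:layer}, both $\mu_k(p)(B)$ and $\LL^n(B)$ are $O(\varepsilon/\delta)=O(\delta)$. The oscillation of $\varphi$ on the good cubes tends to $0$ uniformly. Summing \eqref{eq:good} over those that meet the support of $\varphi$, we get $\int\varphi\,d\mu_k(p)\to\int\varphi S_k(\nabla^2f)\,dx$.
\end{proof}

\subsection{Proof of the main result}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:lower} follows from Lemma~\ref{lem:closure} and item~\ref{it:lsc} of Proposition~\ref{prop:schatten}.

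For the first part, a diagonal argument reduces us to the following claim. Given a compact set $K\subseteq U$, finitely many $\varphi_i\in C_c(U)$ and $\eta>0$, there is $p\in\PL(\R^n)$ such that
\[
\sup_K|p-f|<\eta,\qquad\Big|\int\varphi_i\,d\mu_k(p)-\int\varphi_i\,d\mu_k(f)\Big|<\eta\quad\text{for all $i$ and $k$}.
\]
We multiply $f$ by a nonnegative smooth cut-off function equal to $1$ near $K$ and near the supports of the $\varphi_i$. This preserves each of the three hypotheses, since semiconvex functions are locally Lipschitz. By locality we may thus assume that $U=\R^n$ and that $f$ has compact support.

The claim holds for $f\in C_c^2(\R^n)$ by Proposition~\ref{prop:smooth}. It passes to uniform limits along which all the $\mu_k$ converge weakly. By \eqref{eq:smooth} and mollification, it therefore holds for $f\in W^{2,n}$.

Next let $f$ be semiconvex. For small $t>0$ the function $h(x):=tf(x)+|x|^2/2$ is strongly convex, so its Legendre transform $h^*$ is convex and $C^{1,1}$. The inf-convolutions
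\[
f_t(y):=\min_x\Big(f(x)+\frac{|x-y|^2}{2t}\Big)=\frac1t\Big(\frac{|y|^2}2-h^*(y)\Big)
\]
are then compactly supported $C^{1,1}$ functions, and they converge uniformly to $f$. The linear map $\Psi_{-t}$ is symplectic and $\nabla f_t$ is bounded, so $T:=\Psi_{-t\#}\D(f_t)$ is an admissible Lagrangian cycle. It is parametrized by $y\mapsto(\nabla h^*(y),\nabla f_t(y))$, and $\det\nabla^2h^*\ge0$. If $f$ is differentiable at $x$, the only preimage of $x$ under $\nabla h^*$ is $y=x+t\nabla f(x)$, and there $\nabla f_t(y)=\nabla f(x)$. By the area formula $T$ satisfies \eqref{eq:top}. Hence $T=\D(f)$, that is, $\D(f_t)=\Psi_{t\#}\D(f)$. Item~\ref{it:shear} of Proposition~\ref{prop:schatten} gives $\mu_k(f_t)\wto\mu_k(f)$, which proves the claim for $f$.

Finally, the map $(x,\xi)\mapsto(x,-\xi)$ sends $\D(f)$ to $\D(-f)$ and preserves every $\mu_k$. This settles the semiconcave case.
\end{proof}

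\section{Density of polyhedra}\label{sec:sets}

We turn to normal cycles. Sets of positive reach include convex bodies and compact $C^2$ submanifolds of any codimension, with or without boundary.

\begin{theorem}\label{thm:sets}
Let $X\subseteq\R^n$ be a nonempty compact set of positive reach. There are polyhedra $P_j\supseteq X$, which deformation retract onto $X$ and converge to $X$ in the Hausdorff distance, such that
\[
N(P_j)\wto N(X)\qquad\text{and}\qquad\mu_k(N(P_j))\wto\mu_k(N(X))\quad\text{for }k=0,\dots,n-1.
\]
In particular,
\begin{equation}\label{eq:sets}
\lim_j\M(N(P_j))=\sum_k\mu_k(N(X))(\R^n)\le2^{(n-1)/2}\,\M(N(X)).
\end{equation}
Conversely, any sequence of polyhedra with $N(P_j)\wto N(X)$ satisfies $\liminf_j\mu_k(N(P_j))(A)\ge\mu_k(N(X))(A)$ for all $k$ and all open sets $A$.
\end{theorem}

The proof is in Section~\ref{sec:proofsets}. The polyhedra it produces are neighbourhoods of $X$, also when $X$ has empty interior.

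\begin{remark}
For the unit ball the inequality in \eqref{eq:sets} is an equality, by \eqref{eq:domain}, so the constant is optimal. For a $C^2$ domain in $\R^3$, the theorem gives polyhedra whose surface area, whose sum of edge lengths times absolute exterior dihedral angles, and whose absolute curvature at the vertices converge to
\[
\HH^2(\partial X),\qquad\int_{\partial X}|\kappa_1|+|\kappa_2|\,d\HH^2,\qquad\int_{\partial X}|\kappa_1\kappa_2|\,d\HH^2
\]
respectively. None of these limits can be lowered while the normal cycles converge.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:sets} and a diagonal argument, a weak limit of normal cycles of smooth compact domains with bounded masses is also a weak limit of normal cycles of polyhedra with bounded masses. Cohen-Steiner and Commaret \cite{CSC26} show that the normal cycles of compact WDC sets, and of compact sets definable in an o-minimal structure, are limits of the first kind.
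\end{remark}

\subsection{Sublevel sets of PL functions}\label{sec:sublevel}
For $p$ affine on the simplices of $\T$, let $C_p(x):=\conv\{\nabla p|_e:x\in e\}$. Thus $C_p(x)=C_\sigma$ if $x$ is in the relative interior of $\sigma$.

\begin{lemma}\label{lem:slice}
Let $a<b$ and $0<\eta<1$. Assume that $\{p\le b\}$ is compact, and that $1-\eta\le|\xi|\le1+\eta$ whenever $a<p(x)<b$ and $\xi\in C_p(x)$. Put $P^t:=\{p\le t\}$. Then, for all but finitely many $t\in(a,b)$, the current $N(P^t)$ is concentrated on
\begin{equation}\label{eq:support}
\{(x,\xi/|\xi|):p(x)=t,\ \xi\in C_p(x)\}.
\end{equation}
Moreover,
\[
\int_a^b\M(N(P^t))\,dt\le\frac{1+\eta}{(1-\eta)^{n-1}}\,\mu(p)(\{a<p<b\}).
\]
\end{lemma}

\begin{proof}
Let $t\in(a,b)$ be different from the values of $p$ at the vertices. The link of a simplex $\sigma$ of codimension $k$ is a $(k-1)$-sphere (empty if $k=0$). Counting as in \eqref{eq:index}, we find $\sum_{\tau\supseteq\sigma}(-1)^{\codim\tau}=1$. Therefore
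\[
\mathbf 1_{P^t}=\sum_{\tau\in\T}(-1)^{\codim\tau}\mathbf 1_{\tau\cap P^t},
\]
and the sum is finite. We compute the multiplicity \eqref{eq:mult} at $(x,v)$, where $x$ is in the relative interior of a simplex $\sigma$ of codimension $k$.

If $p(x)<t$, then $\Nor(\tau\cap P^t,x)=\Nor(\tau,x)\subseteq\sigma^\perp$ for $\tau\supseteq\sigma$. By \eqref{eq:cone}, the multiplicity is the value at $v$ of the function $m_\sigma$ associated with the zero function. This function is $0$-homogeneous, so by Proposition~\ref{prop:PL} it vanishes at almost every unit vector of $\sigma^\perp$.

If $p(x)=t$, then $p$ is not constant on $\sigma$. Its tangential gradient $g_\sigma$ along $\sigma$ is nonzero, $A_\sigma=g_\sigma+\sigma^\perp$, and $\sigma\cap\{p=t\}$ has dimension $n-k-1$. For $\tau\supseteq\sigma$ and $g\in A_\tau$,
\[
\Nor(\tau\cap P^t,x)=\Nor(\tau,x)+[0,\infty)g\subseteq\sigma^\perp+[0,\infty)g_\sigma.
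\]
The unit vectors in the last set form a $k$-dimensional hemisphere, in which $\sigma^\perp$ is negligible. Every other vector of the hemisphere is $v=\xi/|\xi|$ for a unique $\xi\in A_\sigma$. By \eqref{eq:cone}, such a vector lies in $\Nor(\tau\cap P^t,x)$ if and only if $\xi\in A_{\sigma,\tau}$. Hence the multiplicity is $m_\sigma(\xi)$, and the first assertion follows from Proposition~\ref{prop:PL}.

The Jacobian of $\xi\mapsto\xi/|\xi|$ on $A_\sigma$ is at most $|\xi|^{-k}$, which is at most $(1-\eta)^{1-n}$ on $C_\sigma$. Consequently,
\[
\M(N(P^t))\le(1-\eta)^{1-n}\sum_{\sigma:\,g_\sigma\ne0}w_\sigma(p)\,\HH^{\dim\sigma-1}(\sigma\cap\{p=t\}).
\]
By the coarea formula, the integral of the last factor over $(a,b)$ is $|g_\sigma|\,\HH^{\dim\sigma}(\sigma\cap\{a<p<b\})$. If it is not zero, then $|g_\sigma|\le1+\eta$, because $g_\sigma$ is a projection of $\nabla p|_e$ for any $e\supseteq\sigma$. We conclude by \eqref{eq:PL}.
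\end{proof}

\subsection{Proof of the main result}\label{sec:proofsets}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
The last assertion is item~\ref{it:lsc} of Proposition~\ref{prop:schatten}, and the inequality in \eqref{eq:sets} is item~\ref{it:comp}. For the construction we use the notation of Section~\ref{sec:normal} and set
\[
E(t):=\sum_k\mu_k(N(X_t))(\R^n)\qquad\text{for }0\le t<r_X.
\]
This function is continuous, by \eqref{eq:parallel} and item~\ref{it:shear} of Proposition~\ref{prop:schatten}. In the first three steps $r\in(0,r_X/3)$ is fixed.

\medskip\noindent\textbf{Step 1}: choice of the polyhedra. For almost every $t\in(0,r_X)$, the map $\nabla d$ is differentiable $\HH^{n-1}$-a.e.\ on $\partial X_t$. At these points the eigenvalues of $\nabla^2d$ are $0$ and the principal curvatures of $\partial X_t$. By \eqref{eq:domain} and the coarea formula,
\begin{equation}\label{eq:coarea}
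\int_{\{r\le d\le2r\}}\det(\Id+|\nabla^2d|)\,dx=\int_r^{2r}E(t)\,dt.
\end{equation}

The function $f:=\min\{d,3r\}$ is Lipschitz, constant outside a compact set, and locally $C^{1,1}$ in $\{0<d<3r\}$. Let $W:=\{r/2<d<5r/2\}$. We apply Proposition~\ref{prop:smooth} to mollifications of $f-3r$ and take a diagonal sequence. This yields $p_j\in\PL(\R^n)$ and $\eta_j\searrow0$ such that
\begin{gather}
|p_j-f|\le\eta_j\ \text{ on }\R^n,\qquad|\xi-\nabla d(x)|\le\eta_j\ \text{ for $x\in W$ and }\xi\in C_{p_j}(x),\label{eq:close}\\
\mu(p_j)\wto\det(\Id+|\nabla^2d|)\LL^n\quad\text{on }W.\label{eq:conv}
\end{gather}
For large $j$, Lemma~\ref{lem:slice} applies to $p_j$ with $(a,b)=(r,2r)$ and $\eta=\eta_j$. We choose a non exceptional level $t_j\in(r,2r)$ at which the mass does not exceed its average, and put $P_j:=\{p_j\le t_j\}$. The sets $\{r<p_j<2r\}$ eventually lie in any given neighbourhood of $\{r\le d\le2r\}$. So \eqref{eq:coarea} and \eqref{eq:conv} give
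\begin{equation}\label{eq:average}
\limsup_j\M(N(P_j))\le\frac1r\int_r^{2r}E(t)\,dt.
\end{equation}
Passing to a subsequence, we assume that $t_j\to\bar t\in[r,2r]$.

\medskip\noindent\textbf{Step 2}: topology. By \eqref{eq:close}, $X_{3r/4}\subseteq P_j\subseteq X_{9r/4}$ for large $j$. For $(x,v)\in\nor X$, the piecewise affine function $s\mapsto p_j(x+sv)$ has slope at least $1-\eta_j>0$ on $(r/2,5r/2)$. Hence $P_j$ contains the segment joining any of its points to the nearest point of $X$. Moving along these segments gives a deformation retraction of $P_j$ onto $X$.

\medskip\noindent\textbf{Step 3}: we show that $N(P_j)\wto N(X_{\bar t})$. The masses are bounded and the supports lie in a fixed compact set. Let $T$ be the weak limit of a subsequence; it is a cycle of finite mass. By \eqref{eq:support} and \eqref{eq:close}, its support lies in $\{(x,\nabla d(x)):x\in\partial X_{\bar t}\}$. Since $\mathbf 1_{P_j}\to\mathbf 1_{X_{\bar t}}$ in $L^1$, we have
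\[
\pi_\#T=\lim_j\partial\cur{P_j}=\partial\cur{X_{\bar t}}.
\]
Let $\gamma:\R^n\to\R^n\times\R^n$ be a Lipschitz map equal to $(\mathrm{id},\nabla d)$ on $\partial X_{\bar t}$. Then $\gamma\circ\pi$ is the identity on the support of $T$. Two Lipschitz maps that agree on the support of a normal current give it the same push-forward (\cite[4.1.14--4.1.15]{Fed69}). Therefore $T=\gamma_\#\pi_\#T$, which equals $N(X_{\bar t})$ by \eqref{eq:parallel}.

\medskip\noindent\textbf{Step 4}: conclusion. As $r\to0$, the currents $N(X_{\bar t})=\Psi_{\bar t\#}N(X)$ converge to $N(X)$, and the right hand side of \eqref{eq:average} tends to $E(0)$. Weak convergence is metrizable on currents with bounded mass and support in a fixed compact set. So a diagonal sequence, again called $P_j$, has the stated topological properties, converges to $X$ in the Hausdorff distance, and satisfies
\[
N(P_j)\wto N(X),\qquad\limsup_j\sum_k\mu_k(N(P_j))(\R^n)\le\sum_k\mu_k(N(X))(\R^n).
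\]
Each term of the sum is lower semicontinuous, so each term converges. Together with lower semicontinuity on all open sets, convergence of the total masses implies $\mu_k(N(P_j))\wto\mu_k(N(X))$.
\end{proof}

\begin{thebibliography}{AABU24}

\bibitem[AABU24]{AABU24} L.~Ambrosio, S.~Aziznejad, C.~Brena, and M.~Unser. Linear inverse problems with Hessian--Schatten total variation regularization. \emph{Calc. Var. Partial Differential Equations}, 63, 2024.

\bibitem[ABC23]{ABC23} L.~Ambrosio, C.~Brena, and S.~Conti. Functions with bounded Hessian--Schatten variation: density, variational, and extremality properties. \emph{Arch. Ration. Mech. Anal.}, 247, 2023. Numbering as in arXiv:2302.12554.

\bibitem[Ban67]{Ban67} T.~Banchoff. Critical points and curvature for embedded polyhedra. \emph{J. Differential Geom.}, 1:245--256, 1967.

\bibitem[CMS84]{CMS84} J.~Cheeger, W.~M\"uller, and R.~Schrader. On the curvature of piecewise flat spaces. \emph{Comm. Math. Phys.}, 92:405--454, 1984.

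\bibitem[CSC26]{CSC26} D.~Cohen-Steiner and A.~Commaret. Continuity of the normal cycle with respect to $C^0$-topologies. Preprint, arXiv:2609.05732, 2026.

\bibitem[Fed59]{Fed59} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem[Fed69]{Fed69} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem[Fu89]{Fu89} J.~H.~G. Fu. Monge--Amp\`ere functions, I. \emph{Indiana Univ. Math. J.}, 38:745--771, 1989.

\bibitem[Fu93]{Fu93} J.~H.~G. Fu. Convergence of curvatures in secant approximations. \emph{J. Differential Geom.}, 37:177--190, 1993.

\bibitem[Fu94]{Fu94} J.~H.~G. Fu. Curvature measures of subanalytic sets. \emph{Amer. J. Math.}, 116:819--880, 1994.

\bibitem[FS13]{FS13} J.~H.~G. Fu and R.~C. Scott. Piecewise linear approximation of smooth functions of two variables. \emph{Adv. Math.}, 248, 2013. Numbering as in arXiv:1305.2220.

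\bibitem[Jer08]{Jer08} R.~L. Jerrard. Some remarks on Monge--Amp\`ere functions. In \emph{Singularities in PDE and the calculus of variations}, CRM Proc. Lecture Notes 44. Amer. Math. Soc., 2008.

\bibitem[Jer10]{Jer10} R.~L. Jerrard. Some rigidity results related to Monge--Amp\`ere functions. \emph{Canad. J. Math.}, 62:320--354, 2010.

\bibitem[MS20]{MS20} D.~Mucci and A.~Saracco. Bounded variation and relaxed curvature of surfaces. \emph{Milan J. Math.}, 88, 2020. arXiv:1807.09576.

\bibitem[PKD$^+$19]{PKD19} D.~Pellis, M.~Kilian, F.~Dellinger, J.~Wallner, and H.~Pottmann. Visual smoothness of polyhedral surfaces. \emph{ACM Trans. Graph.}, 38, 2019.

\bibitem[RZ19]{RZ19} J.~Rataj and M.~Z\"ahle. \emph{Curvature measures of singular sets}. Springer, 2019.

\bibitem[Z\"ah86]{Zah86} M.~Z\"ahle. Integral and current representation of Federer's curvature measures. \emph{Arch. Math. (Basel)}, 46:557--567, 1986.

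\end{thebibliography}

\end{document}
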